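\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\textbf{Absence of Floquet States and Divergence of Perturbation
Theory in the Quantum Fermi Accelerator}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textit{A quantum particle in a box with a sinusoidally moving wall need not
have any Floquet state. We prove that this happens at every amplitude for a
dense $G_\delta$ set of frequencies, and at every frequency for a dense
$G_\delta$ set of amplitudes. The first statement holds for every wall motion
given by a nonconstant trigonometric polynomial. At these parameters the
quasienergy spectrum is purely singular continuous and the time-averaged
energy of every state tends to infinity, although all classical orbits have
bounded energy. It follows that the expansion of a Floquet state in powers of
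the amplitude has zero radius of convergence, whatever the frequency.}

\begin{description}
\item PACS numbers: 05.45.Mt, 03.65.Db, 02.30.Tb
\item keywords: Fermi accelerator, adiabatic approximation, Floquet theory,
singular continuous spectrum, divergent series.
\end{description}
\end{abstract}

Whether a periodically driven quantum system keeps absorbing energy depends
on its Floquet states, the normalizable solutions that are periodic up to a
phase. These are also the objects that a perturbative or adiabatic theory
valid for all times sets out to construct. A standard test case is the Fermi
accelerator \cite{Jose,Seba}, a particle between a fixed wall and an
oscillating one. Abal, Pereira, Romanelli and Sicardi-Schifino \cite{Abal}
argued that perturbation theory in the amplitude of the wall must diverge for
this system, as Poincar\'e's series do in classical mechanics. Their evidence
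was that a certain adiabaticity parameter is infinite, which shows only that
one error estimate is unavailable. In this letter we prove a divergence
theorem for the Floquet states, and we obtain it from a stronger fact. For
the sinusoidal wall, every interval of amplitudes and every interval of
frequencies contains values at which no Floquet state exists.

Let the particle have mass $m$, and let the walls be at $x=0$ and $x=L(t)$.
Time is measured in units of $1/\omega$, where $\omega$ is the driving
frequency. We take $L$ to be a positive trigonometric polynomial of degree
$N\geq1$, the main example being $L=L_0(1+\delta\cos t)$ with $0<\delta<1$.
Put $s=\hbar\,\overline{L^{-2}}/(2m\omega)$, where the bar is the average
over a period, and then choose the unit of length so that
$\overline{L^{-2}}=1$. The Schr\"odinger equation becomes
$i\psi_t=-s\psi_{xx}$, with Dirichlet conditions. We fix the walls in the
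usual way \cite{Seba,Makowski}, by setting
\[
y=\frac xL,\qquad \tau=\int_0^t\frac{dt}{L^2},\qquad
\psi=L^{-1/2}w,\qquad w=e^{iLL_ty^2/4s}u .
\]
With $A=-\partial_y^2$ the Dirichlet Laplacian on $(0,1)$, this gives
\begin{align}
w_\tau&=LL_t\left(y\partial_y+\tfrac12\right)w+is\,w_{yy},\label{w}\\
iu_\tau&=sAu+s^{-1}g(\tau)y^2u,\qquad g=\tfrac14L^3L_{tt}.\label{u}
\end{align}
The period in $\tau$ is again $2\pi$. The Floquet states are the solutions
$u=e^{-i\lambda\tau}\varphi$, where $\varphi$ is an eigenvector with
eigenvalue $\lambda$ of
\[
K(s)=-i\partial_\tau+sA+V(s),\qquad V(s)=s^{-1}g\,y^2,
\]
acting in $\mathcal K=L^2(\mathbb R/2\pi\mathbb Z\times(0,1))$ \cite{Yajima}.

The potential in Eq.~(\ref{u}) is bounded, so its Dyson series converges in
norm on every finite time interval. Moreover, the parameter of \cite{Abal} is
infinite also for a uniformly moving wall, for which $g=0$ and the problem is
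solvable. An obstruction can therefore only concern infinite times, and here
most rigorous results point towards stability. Howland \cite{Howland} proved
that a smooth, bounded, periodic perturbation of a Hamiltonian with simple
levels and gaps $E_{n+1}-E_n\geq cn^a$, $a>0$, produces no absolutely
continuous quasienergy spectrum. This applies to Eq.~(\ref{u}). For such
Hamiltonians, KAM methods give pure point spectrum at small coupling and
nonresonant frequencies \cite{KAM}. Duclos, \v S\v tov\'\i\v cek and Vittot
\cite{DSV} showed, for almost every frequency and under a nondegeneracy
condition, that the Rayleigh--Schr\"odinger series are asymptotic along a set
of couplings of density one at the origin. On the side of instability,
continuous spectrum is known for kicked systems \cite{Casati,Bourget} and for
resonant piecewise linear walls \cite{Seba,Dong}, and Bourgain
\cite{Bourgain} obtained unbounded energy with specially constructed
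potentials. Closest to our subject, Hone, Ketzmerick and Kohn \cite{Hone}
argued that a dense set of weakly avoided crossings reduces the radius of
convergence of Floquet perturbation theory to zero. For a prescribed system
the difficulty is to show that these extremely narrow crossings are really
avoided, since no term of the Hamiltonian can be adjusted to open them. To
our knowledge this has not been done for any prescribed analytic wall motion.
Our result is the following.

\medskip\noindent\textbf{Theorem.} \textit{(a) For every positive nonconstant
trigonometric polynomial $L$, the frequencies $\omega$ at which there is no
Floquet state form a dense $G_\delta$ subset of $(0,\infty)$.}

\textit{(b) For $L=L_0(1+\delta\cos t)$ and every $L_0,\omega>0$, the
amplitudes $\delta$ at which there is no Floquet state form a dense
$G_\delta$ subset of $(0,1)$.}
\medskip

In both cases we use $s$ as the parameter. In (a) the function $g$ does not
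depend on $s$. In (b) we have $s=\hbar(1-\delta^2)^{-3/2}/(2m\omega L_0^2)$,
so $\delta$ is an analytic function of $s$. In either case $V(s)$ is a
holomorphic family of bounded operators near the real parameter interval, and
is self-adjoint for real $s$. The proof has three steps. If the theorem
fails, some Floquet state is holomorphic in $s$ (statement A). Such a state
can be continued in complex time past the strip in which $g$ is holomorphic
(statement B). No Floquet state admits this continuation (statement C).
Throughout, $c$ and $C$ are positive constants, and scalar products are
linear in the second argument.

We begin with the dependence on $s$. The category argument follows Simon
\cite{Simon}, and the statement is modelled on the theorem of Gordon and of
del Rio, Makarov and Simon for rank one perturbations \cite{Gordon}.

\medskip\noindent\textbf{(A)} \textit{The real $s$ for which $K(s)$ has no
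eigenvalue form a $G_\delta$ set. If this set is not dense, there are
holomorphic functions $\lambda(s)$ and $\varphi(s)\neq0$, on a disc with real
centre, such that $K(s)\varphi(s)=\lambda(s)\varphi(s)$.}
\medskip

In the basis $e^{ik\tau}\sin n\pi y$ the operator $K(s)-V(s)$ is diagonal,
with entries $k+s\pi^2n^2$, and we take it on its maximal domain. Let
$h(\varphi,\chi)=\langle\varphi_y,\chi_y\rangle$ be the form of $A$ in
$\mathcal K$, let $\mathcal V$ be its domain, and write
$h[\chi]=h(\chi,\chi)$ and $\|\chi\|_*=\|A^{-1/2}\chi\|$. For nonreal $s$,
the operator $K(s)$ has compact resolvent and its domain lies in
$\mathcal V$. If $r$ is real and $\varphi,\chi\in\mathcal V$ lie in the
domains of $K(r)$ and $K(s)$, summation over the basis gives
\begin{equation}
\langle\varphi,K(s)\chi\rangle-\langle K(r)\varphi,\chi\rangle
=(s-r)h(\varphi,\chi)+\langle\varphi,(V(s)-V(r))\chi\rangle .\label{two}
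\end{equation}
For other $\chi\in\mathcal V$ we understand $K(s)\chi$ coefficient by
coefficient. We shall repeatedly use the following \emph{compactness
property}. Suppose that $s_j\to r$, $E_j\to E$, $h[\chi_j]\leq C$ and
$\|(K(s_j)-E_j)\chi_j\|_*\to0$. Then
$\sum_{k,n}(n^2+k^2/n^2)|(\chi_j)_{kn}|^2$ is bounded, and the weights in
this sum tend to infinity. Hence a subsequence converges, in norm and weakly
in $\mathcal V$, to a solution $\chi\in\mathcal V$ of $K(r)\chi=E\chi$.

By the Dyson series, $e^{-iTK(s)}$ with $T\geq0$ is strongly continuous in
$s$ for $\Im s\leq0$ and holomorphic for $\Im s<0$. In particular the
spectral measure of a unit vector $v$ is weakly continuous in real $s$.
Therefore the set $F_v$ of those $s$ for which this measure has an atom of
mass at least $3/4$ is closed, and the position $\lambda(s)$ of the atom is
continuous on $F_v$. As $v$ runs over a countable dense set of unit vectors,
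the union of the $F_v$ is the set where $K(s)$ has an eigenvalue. This proves
the first assertion of (A). If the complement is not dense, Baire's theorem
gives a $v$ for which $F_v$ contains a compact interval $I$ of positive
length. We take $I$ so short that $V$ is holomorphic near the closed disc
with diameter $I$, and call $D_-$ the lower half of this disc. Adding $Cs$ to
$V(s)$ only shifts the eigenvalues, so we may assume that
$\Im V(s)/\Im s\geq0$ on the disc. Then $e^{-iTK(s)}$ is a contraction on
$D_-$, and for $r\in I$
\[
h_r(\varphi,\chi):=h(\varphi,\chi)+\langle\varphi,V'(r)\chi\rangle
\qquad\text{satisfies}\qquad h_r\geq h .
\]

The function $\lambda$ is nondecreasing on $I$. To see this, let
$S_T(s)=\langle v,e^{-iTK(s)}v\rangle$. We have $|S_T|\leq1$ on $D_-$ and
$|e^{iT\lambda}S_T-1|\leq1/2$ on $I$. Let $\Phi_T$ be holomorphic in $D_-$
and real at a fixed point, with bounded real part equal to $\log|S_T|$ on $I$
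and to $0$ on the arc. Since $|\Re\Phi_T|\leq\log2$, the $L^2$ bound for
conjugate functions shows that $\Im\Phi_T$ is bounded in $L^2$ on compact
subsets of the interior of $I$, uniformly in $T$. By the maximum principle
$S_Te^{-\Phi_T}$ has modulus at most one in $D_-$, and its modulus tends to
one on the interior of $I$. It thus continues across $I$ by reflection, and
the Cauchy--Riemann equations show that its argument is nonincreasing there.
This argument is $-T\lambda-\Im\Phi_T+O(1)$. Dividing by $T$ and letting
$T\to\infty$ proves the claim. In particular $\lambda'$ exists almost
everywhere, and its integral over an interval is at most the increment of
$\lambda$.

Next we produce eigenvectors of finite energy. Put
$\mathcal N_r=\mathcal V\cap\ker(K(r)-\lambda(r))$. Let $r$ be an interior
point of $I$ at which $\lambda$ is differentiable, and let
$E=\lambda(r)+i\varepsilon$ with $\varepsilon>0$. The function
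$\Im\langle v,(K(s)-E)^{-1}v\rangle$ is nonnegative, harmonic in $D_-$ and
continuous up to the boundary. Because of the atom it is at least
$c/\varepsilon$ on the real segment $|s-r|\leq\varepsilon$, and hence, with a
smaller $c$, at $s=r-i\varepsilon$. The vectors
$\chi_\varepsilon=\varepsilon(K(r-i\varepsilon)-E)^{-1}v$ therefore satisfy
$\Im\langle v,\chi_\varepsilon\rangle\geq c$. The imaginary part of their
equation gives
$h[\chi_\varepsilon]+\|\chi_\varepsilon\|^2\leq
\Im\langle v,\chi_\varepsilon\rangle$, so they are bounded in $\mathcal V$.
By compactness, $\mathcal N_r\neq\{0\}$.

Consider now the pairs $(r,\varphi)$ with $\varphi\in\mathcal N_r$, as a
subset of the separable space $I\times\mathcal V$. Each member of a countable
base that meets this subset in pairs with a single value of $r$ singles out
that value, and we discard these countably many values. For any other $r$,
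every $\varphi\in\mathcal N_r$ is a limit in $\mathcal V$ of vectors
$\varphi_j\in\mathcal N_{r_j}$ with $r_j\to r$ and $r_j\neq r$. We apply
Eq.~(\ref{two}) to $\varphi$ and $\varphi_j$, divide by $r_j-r$, pass to the
limit and polarize. Thus there is a set $Z$ of full measure in the interior
of $I$ on which $\mathcal N_r\neq\{0\}$ and
\begin{equation}
h_r(\varphi,\chi)=\lambda'(r)\langle\varphi,\chi\rangle,
\qquad\varphi,\chi\in\mathcal N_r .\label{HF}
\end{equation}
By compactness these spaces have finite dimension. Choose $r_0\in Z$ at which
the dimension takes its least value $d\geq1$. Let $\Pi$ be the orthogonal
projection on $\mathcal N_{r_0}$, and put $\Lambda=\lambda'(r_0)+2$.

For $r\in I$, let $e(r)$ be the minimum, over the $d$-dimensional subspaces
of $\mathcal N_r$, of the largest value of $h_r$ on their unit spheres. We
set $e(r)=\infty$ if there is no such subspace. Compactness shows that the
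minimum is attained on some subspace $\mathcal L_r$ and that $e$ is lower
semicontinuous. On $Z$ we have $e=\lambda'$. Compactness also shows that, as
$r\to r_0$ with $e(r)\leq\Lambda$, the unit vectors of $\mathcal L_r$
approach $\mathcal N_{r_0}$ uniformly. Hence $\Pi$ maps $\mathcal L_r$
bijectively, and almost isometrically, onto $\mathcal N_{r_0}$. Finally, for
each $\eta>0$ there is a $C_\eta$ such that, for $r$ near $r_0$,
\begin{equation}
\|\chi\|^2\leq\eta\,h[\chi]+C_\eta\|(K(r)-\lambda(r))\chi\|_*^2
\qquad\text{if }\chi\in\mathcal V,\ \Pi\chi=0 .\label{Gar}
\end{equation}
Otherwise compactness would give a unit vector of $\mathcal N_{r_0}$
annihilated by $\Pi$.

We claim that $e\leq\Lambda$ on a whole neighbourhood of $r_0$. Put
$p(r)=\Lambda-B(r-r_0)^2$, with $B$ large, and work so close to $r_0$ that
$p\geq\Lambda-1$ and $|p'|\leq1$. The constants in this paragraph do not
depend on $B$. Points of $Z$ with $\lambda'\leq\lambda'(r_0)+1$ accumulate at
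$r_0$ from both sides, and they belong to the closed set $\{e\leq p\}$. It
suffices to show that this set has no gap $(r_1,r_2)$ near $r_0$. For such a
gap put $\Delta=r_2-r_1$. Since $\lambda'>p$ almost everywhere in it,
\begin{equation}
\mu:=\frac{\lambda(r_2)-\lambda(r_1)}{\Delta}\geq
\frac{p(r_1)+p(r_2)}2+\frac{B\Delta^2}6 .\label{mu}
\end{equation}
Choose $\varphi_1\in\mathcal L_{r_1}$ and $\varphi_2\in\mathcal L_{r_2}$ so
that $\Pi\varphi_1=\Pi\varphi_2$ is a unit vector, and let
$\chi=\varphi_2-\varphi_1$. Let $W=(V(r_2)-V(r_1))/\Delta$, and let $Q$ be the
Hermitian form of $A+W-\mu$. Eq.~(\ref{two}) says that
$Q(\varphi_1,\varphi_2)=0$. In particular $\mu$ is bounded, because
$\langle\varphi_1,\varphi_2\rangle$ is close to one. The operators
$W-V'(r_1)$ and $V'(r_2)-W$ both equal $\Delta V''(r_1)/2+O(\Delta^2)$.
Therefore
\begin{align*}
Q[\chi]=Q[\varphi_1]+Q[\varphi_2]
&\leq\sum_{j=1,2}(p(r_j)-\mu)\|\varphi_j\|^2+C\Delta\|\chi\|+C\Delta^2\\
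&\leq-\tfrac13B\Delta^2+C\Delta\|\chi\|+C\Delta^2 ,
\end{align*}
where we used Eq.~(\ref{mu}), $\|\varphi_j\|\geq1$ and
$|p(r_1)-p(r_2)|\leq\Delta$. It follows that
$h[\chi]+B\Delta^2/3\leq C_1(\|\chi\|^2+\Delta^2)$. On the other hand,
$(K(r_2)-\lambda(r_2))\chi=-\Delta(A+W-\mu)\varphi_1$ is $O(\Delta)$ in the
norm $\|\cdot\|_*$. Eq.~(\ref{Gar}) with $\eta=1/C_1$ then gives
$C_1\|\chi\|^2\leq h[\chi]+C_2\Delta^2$. The two inequalities are
incompatible if $B>3(C_1+C_2)$, and the claim follows.

We can now leave the real axis. For $s=r+i\varepsilon$ near $r_0$, with
$\varepsilon\neq0$ of either sign, put $E=\lambda(r)+i\varepsilon\mu$, where
$\mu$ now runs over the circle $|\mu|=2\Lambda$. For $\chi$ in the domain of
$K(s)$ and $\varphi\in\mathcal N_r$ we have
\begin{align}
\Im\langle\chi,(K(s)-E)\chi\rangle
&=\varepsilon\left(h_r[\chi]-\Re\mu\,\|\chi\|^2\right)
+O(\varepsilon^2)\|\chi\|^2,\label{im}\\
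\langle\varphi,(K(s)-E)\chi\rangle
&=i\varepsilon\left(h_r(\varphi,\chi)-\mu\langle\varphi,\chi\rangle\right)
+O(\varepsilon^2)\|\varphi\|\|\chi\| .\label{test}
\end{align}
These imply that $\|(K(s)-E)^{-1}\|\leq C/|\varepsilon|$ near $r_0$. If not,
there would be $s_j\to r_0$, $\mu_j$ and unit vectors $\chi_j$ with
$(K(s_j)-E_j)\chi_j=o(\varepsilon_j)$. By Eq.~(\ref{im}),
$h_{r_j}[\chi_j]\leq2\Lambda+o(1)$, so a subsequence tends to a unit vector
$\chi\in\mathcal N_{r_0}$. Choose $\varphi_j\in\mathcal L_{r_j}$ with
$\Pi\varphi_j=\chi$, so that $\varphi_j\to\chi$. Eq.~(\ref{test}) and the
Schwarz inequality for $h_{r_j}$ then give
$2\Lambda\leq\sqrt{\Lambda\cdot2\Lambda}$, which is false.

The Riesz projection
\[
P(s)=-\frac1{2\pi i}\oint_{|\mu|=2\Lambda}i\varepsilon\,(K(s)-E)^{-1}d\mu
\]
is therefore bounded near $r_0$. It is holomorphic off the real axis, since
the contour in the $E$ plane can locally be held fixed. Let $r\in Z$ and
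$\chi_0\in\mathcal K$. By Eq.~(\ref{im}) the vectors
$i\varepsilon(K(s)-E)^{-1}\chi_0$ are bounded in $\mathcal V$. By compactness
and Eqs.~(\ref{HF}) and (\ref{test}), they converge as $\varepsilon\to0$ to
$\Pi_r\chi_0/(\lambda'(r)-\mu)$, where $\Pi_r$ is the orthogonal projection
on $\mathcal N_r$. Since $0\leq\lambda'(r)\leq\Lambda$, we get
$P(r\pm i0)=\Pi_r$ almost everywhere. By dominated convergence and Morera's
theorem, $P$ is holomorphic in a disc about $r_0$. Take
$0\neq\chi_0\in\mathcal N_{r_0}$ and $\varphi(s)=P(s)\chi_0$. One nonzero
coefficient of $\varphi(s)$ determines, through the corresponding component
of $K\varphi=\lambda\varphi$, a holomorphic function $\lambda(s)$ near $r_0$.
The other components hold for almost all real $s$, and hence identically.
This proves (A).

Let us turn to complex time. The function $t(\tau)$ solves
$dt/d\tau=L(t)^2$. Let $|\Im\tau|<\rho$ be the largest strip to which it
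extends holomorphically. It omits the infinitely many complex zeros of $L$,
which are equilibria of this equation, so $\rho<\infty$ by Picard's theorem.
It is not real at any nonreal $\tau$, since uniqueness would then give it a
nonreal period and make it entire. Thus $z=e^{it}$ satisfies $|z|<1$ in the
upper half of the strip. It solves $dz/d\tau=izL^2$, where $L$ is a Laurent
polynomial in $z$ with a pole of order $N$ at zero. If $z$ has a nonzero
cluster value at a point of the edge $\Im\tau=\rho$, the local existence
theorem continues $z$ and $t$ through that point, which we call
\emph{regular}. At any other point $\tau_*$ of the edge we have $z\to0$ and
\begin{equation}
\tau-\tau_*=\int_0^z\frac{dz}{izL^2}=-\frac{i}{2NL^2}\,(1+O(z)).\label{sing}
\end{equation}
There $z$ is a holomorphic function of $(\tau-\tau_*)^{1/2N}$, so these
\emph{singular} points are isolated. At least one exists, by periodicity,
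reflection in the real axis and the maximality of $\rho$.

We need the fact that $\rho$ extends to a holomorphic function of $s$ near
the real axis, with $g$ jointly holomorphic in $(\tau,s)$ for
$|\Im\tau|<\Re\rho(s)$. In case (a) nothing depends on $s$. In case (b), $t$
and $\tau$ are the true and mean anomalies of a Kepler orbit of eccentricity
$\delta$. With $\tau=\vartheta-\delta\sin\vartheta$, Bessel's expansion reads
\[
L=\frac{(1-\delta^2)^{1/4}}{1-\delta\cos\vartheta}
=(1-\delta^2)^{1/4}\Big(1+2\sum_{n\geq1}J_n(n\delta)\cos n\tau\Big),
\]
and $4g=L^3((1-\delta^2)^{-3/4}-L)$. The first expression becomes infinite at
$\tau=i\rho$, where
\[
\rho=\log\frac{1+\sqrt{1-\delta^2}}{\delta}-\sqrt{1-\delta^2}.
\]
The required fact follows from Kapteyn's inequality
$|J_n(n\delta)|\leq e^{-n\Re\rho}$, which is valid for complex $\delta$ near
$(0,1)$ \cite{Watson}. At a regular point $g$ is also jointly holomorphic in
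$(\tau,s)$, by the holomorphic dependence of $t(\tau)$ on parameters.

By a holomorphic solution of Eq.~(\ref{u}) we mean a holomorphic function
with values in $L^2(0,1)$ whose sine coefficients satisfy the equation. It is
then holomorphic with values in $H^2\cap H^1_0$. On a convex domain where $g$
is holomorphic, the Dyson series along the segment from $\tau'$ to $\tau$
defines a propagator $U(\tau,\tau')$ whenever
\begin{equation}
\Im\big(s(\tau-\tau')\big)\leq0,\label{cone}
\end{equation}
because the free factors are then contractions. Where the inequality is
strict, $U(\tau,\tau')$ is holomorphic in $(\tau,s)$ and solves
Eq.~(\ref{u}). By Duhamel's formula, any solution defined along such a
segment obeys $u(\tau)=U(\tau,\tau')u(\tau')$. For real $s$ we can thus move
only sideways or downwards. For nonreal $s$ we can also move slightly
upwards, and analyticity in $s$ transfers this gain to the real axis.

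\medskip\noindent\textbf{(B)} \textit{Let $\lambda(s)$ and $\varphi(s)$ be as
in (A), on a disc with real centre $s_0$. Then at $s=s_0$ the solution
$u=e^{-i\lambda\tau}\varphi$ is holomorphic in $|\Im\tau|<\rho$ and continues
through every regular point of the upper edge.}
\medskip

For nonreal $s$ the eigenvector is $H^1$ in $\tau$, so $u$ is a continuous
solution on the real axis. Let the real point $\tau'$ tend to $-\infty$ if
$\Im s<0$, and to $+\infty$ if $\Im s>0$. The regions (\ref{cone}) then
exhaust the strip $|\Im\tau|<\Re\rho(s)$, and $U(\tau,\tau')u(\tau')$
continues $u$ to all of it. Write $\varphi=\sum_k\varphi_k(s)e^{ik\tau}$. The
functions
\[
\max\big(0,\ |k|^{-1}\log\|\varphi_k(s)\|+\Re\rho(s)\big),\qquad k\neq0,
\]
are subharmonic and locally uniformly bounded, and we have just seen that
they tend to zero for nonreal $s$ as $|k|\to\infty$. By dominated convergence
and the mean value inequality they tend to zero locally uniformly. Hence $u$
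is jointly holomorphic for $|\Im\tau|<\Re\rho(s)$, real $s$ included.

Let $\tau_1+i\rho(s_0)$ be a regular point, and shift the time variable by
$i\rho(s)$. For $s$ near a small closed disc $D$ centred at $s_0$, the
solution is now holomorphic in $-\rho(s_0)<\Im\tau<0$, and $g$ is holomorphic
in a fixed disc about $\tau_1$. Fix a nonreal $s_1$ inside $D$. There is a
$\tau'$ close to $\tau_1$ with $\Im\tau'<0$ and $\Im(s_1(\tau_1-\tau'))<0$,
so the propagator continues $u$ to a neighbourhood of $(\tau_1,s_1)$. Let
$u_n(s)$ be the Taylor coefficients of $u$ at $\tau_1-ia$, where
$0<a<\rho(s_0)/2$. For every $a_0<a$ we have $\|u_n\|\leq Ca_0^{-n}$ on $D$.
For some $a_1>a$ we have $\|u_n\|\leq Ca_1^{-n}$ on a small disc about $s_1$.
Let $\beta>0$ be the harmonic measure of this small disc in $D$, seen from
$s_0$. The two-constants theorem gives
$\|u_n(s_0)\|\leq C(a_0^{1-\beta}a_1^\beta)^{-n}$. Letting $a_0\to a$, we see
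that the radius of convergence at $s_0$ exceeds $a$. This proves (B).

The remaining statement uses the particular form of the wall motion. It takes
the place of a calculation of the avoided crossings.

\medskip\noindent\textbf{(C)} \textit{Let $s>0$, and let $u$ be a holomorphic
solution in $|\Im\tau|<\rho$ with $u(\tau+2\pi)=e^{-2\pi i\lambda}u(\tau)$,
$\lambda$ real. If $u$ continues through every regular point of the upper
edge, then $u=0$.}
\medskip

Near a singular point $\tau_*$ the box becomes infinitely long. We shall
deduce that $\psi_x$ at the fixed wall behaves as for a free particle on a
half-line, and so decays in time.

Take a regular point slightly to the right of $\tau_*$, and a point $\tau'$
just above it that $u$ reaches. Since $g$ is holomorphic in a right half-disc
centred at $\tau_*$, the propagator continues $u$ to the part of that
half-disc lower than $\tau'$. The same holds on the left. Hence $u$ and $w$
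are holomorphic in a small disc about $\tau_*$, slit along the upward
vertical. By Eq.~(\ref{sing}), $L^2$ is asymptotically positive as $\tau_*$
is approached vertically from below. Eqs.~(\ref{w}) and (\ref{u}) are
unchanged by $L\to-L$, so we may suppose that $L$ itself is asymptotically
positive there. We use as local coordinate
\[
\ell=\log L=\sigma+i\alpha,\qquad\text{and write}\qquad M=|L|=e^\sigma .
\]
The slit disc contains the region $|\alpha|\leq\pi/3$, $\sigma\geq\sigma_0$,
for large $\sigma_0$. We also put $\zeta=-iNt+\mathrm{const}$, with the
constant chosen so that
\begin{equation}
\zeta=\ell+O(M^{-1/N}),\quad \frac{d\zeta}{d\ell}=1+O(M^{-1/N}),\quad
\frac{d\tau}{d\ell}=\frac iN\,e^{-2\ell}\,\frac{d\zeta}{d\ell}.\label{coord}
\end{equation}
All the estimates below are for large $M$.

We first bound $w$ in $L^2(0,1)$. Since $LL_t\,d\tau=d\ell$, along any path
Eq.~(\ref{w}) reads
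$\dot w=\dot\ell\,(y\partial_y+\frac12)w+is\dot\tau\,w_{yy}$. The number
$\langle w,(y\partial_y+\frac12)w\rangle$ is purely imaginary, of modulus at
most $\|w\|\|w_y\|$. On a path with $\Im\dot\tau<0$ we therefore have
\begin{equation}
\big(\|w\|^2\big)^{\textstyle\cdot}
\leq2|\dot\alpha|\|w\|\|w_y\|-2s|\Im\dot\tau|\|w_y\|^2
\leq\frac{\dot\alpha^2}{2s|\Im\dot\tau|}\,\|w\|^2 .\label{energy}
\end{equation}
We take $\alpha\geq0$, the other sign being symmetric, and use two kinds of
path. If $\dot\ell=1$, then $NM^2\Im\dot\tau=\cos2\alpha+O(M^{-1/N})$. Thus
$\|w\|$ is nonincreasing along a line $\alpha=\mathrm{const}$ in
$[\pi/4+\theta,\pi/3]$ as soon as $M\geq C\theta^{-N}$. If
$\dot\ell=-(1+i)$, then
$NM^2\Im\dot\tau=-\cos2\alpha-\sin2\alpha+O(M^{-1/N})\leq-c$ for
$0\leq\alpha\leq\pi/3$. A diagonal step that lowers $\alpha$ by $\theta$ thus
multiplies $\|w\|$ by at most $\exp(C\theta M^2)$.

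In particular $\|w\|$ is bounded on the lines $|\alpha|=\pi/3$ and
$|\alpha|=3\pi/10$. Diagonal steps from the former give
$\|w\|\leq\exp(CM^2)$ for $|\alpha|\leq\pi/3$. Now put $\kappa=1/(2N)$ and
$\theta=M^{-\kappa}$. A point with $\pi/4+\theta\leq|\alpha|\leq\pi/3$ is
reached along its own line from $|L|=CM^{1/2}$, where the bound just obtained
is $\exp(CM)$. One more diagonal step, of size at most $2\theta$, gives
\begin{equation}
\|w\|\leq\exp(CM^{2-\kappa}),\qquad
\pi/4-M^{-\kappa}\leq|\alpha|\leq\pi/3 .\label{fine}
\end{equation}
Let $f=L^{-3/2}w_y|_{y=0}$ and $q=L^{-3/2}w_y|_{y=1}$ be the values of
$\psi_x$ at the two walls. Cauchy's estimate on discs of radius
$M^{-\kappa}/2$ in $\ell$ bounds $w_\tau$. Eq.~(\ref{w}) and
$\|w_y\|^2\leq\|w\|\|w_{yy}\|$ then bound $w$ in $H^2$. Only powers of $M$
are lost, and so
\begin{equation}
|f|+|q|\leq
\begin{cases}
\exp(C_0M^2),&|\alpha|\leq3\pi/10,\\
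\exp(CM^{2-\kappa}),&\pi/4\leq|\alpha|\leq3\pi/10 .
\end{cases}\label{flux}
\end{equation}

To compare with free motion we introduce the half-line heat kernel
\[
G(\xi,x)=\frac{x\,e^{-x^2/4\xi}}{2\sqrt\pi\,\xi^{3/2}},
\]
with the principal branch of the power. It satisfies $G_\xi=G_{xx}$ and
$G(\xi,0)=0$, and $\int_0^\infty xG\,dx=1$ for $\Re\xi>0$. Let
$\ell'=\sigma'+i\alpha'$ be a second point, with coordinate $\zeta'$, and
define
\[
J(\zeta,\ell')=e^{\ell'/2}\int_0^1G(\xi,e^{\ell'}y)\,w(y,\ell')\,dy,
\qquad\xi=\frac sN(\zeta'-\zeta).
\]
This is the value $f$ would have at time $\zeta$ if the moving wall were
removed at time $\zeta'$. It is holomorphic in $\zeta$ as long as
$\xi\notin(-\infty,0]$. The function $\widetilde G=e^{\ell'/2}
G(\xi,e^{\ell'}y)$ satisfies, in the primed time, Eq.~(\ref{w}) with $s$
replaced by $-s$. Integration by parts gives
$\partial J/\partial\tau'=is\,\widetilde Gw_y|_{y=1}$, that is,
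\begin{equation}
\frac{\partial J}{\partial\zeta'}=-\frac sN\,G(\xi,e^{\ell'})\,q(\ell').
\label{Green}
\end{equation}

Fix $0<\gamma<\pi/20$ and let $\Im\zeta\leq\pi/4-\gamma/2$. On the line
$\alpha'=\pi/4$, for large $\sigma'$, we have $\Im(\zeta'-\zeta)\geq\gamma/4$
and
\[
\Re\frac{e^{2\ell'}}{\xi}=\frac Ns\,e^{2\sigma'}\,
\frac{\Im(\zeta'-\zeta)}{|\zeta'-\zeta|^2}.
\]
Eqs.~(\ref{flux}) and (\ref{Green}) give, with constants depending on
$\gamma$,
\[
\Big|\frac{\partial J}{\partial\sigma'}\Big|\leq
\exp\Big(Ce^{(2-\kappa)\sigma'}-\frac{c\,e^{2\sigma'}}{1+|\zeta-\sigma'|^2}
\Big).
\]
As $\gamma$ is arbitrary, the limit
$f_-(\zeta)=\lim_{\sigma'\to\infty}J(\zeta,\sigma'+i\pi/4)$ exists locally
uniformly and is holomorphic in the whole half-plane $\Im\zeta<\pi/4$.
Suppose that $\sigma$ is large and $|\zeta|\leq2\sigma$. For
$\sigma'\geq\sigma$, the first term in the exponent is at most half the size
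of the second, and the size of the second is at least $ce^{\sigma'-\sigma}$
times its size at $\sigma$. Integration gives
\begin{equation}
|f_-(\zeta)-J(\zeta,\sigma+i\pi/4)|\leq
\exp\Big(-\frac{c\,e^{2\sigma}}{1+|\zeta-\sigma|^2}\Big).\label{tail}
\end{equation}

We claim that $f=f_-$ on the half-strip
$-\pi/4-\gamma\leq\alpha\leq\pi/4-\gamma$, $\sigma$ large, provided $\gamma$
is small. Let $\zeta$ correspond to a point $\ell=\sigma+i\alpha$ of this
half-strip. The right side of Eq.~(\ref{tail}) is then at most $\exp(-cM^2)$.
In $J(\zeta,\sigma+i\pi/4)$ the Gaussian has modulus at most one and
$|\xi|\geq c$, so Eq.~(\ref{fine}) gives $|f_-|\leq\exp(CM^{2-\kappa})$. By
Eq.~(\ref{flux}), the difference $f-f_-$ is bounded by $\exp(CM^2)$ on the
half-strip, and by $\exp(CM^{2-\kappa})$ on its edge $\alpha=-\pi/4-\gamma$.

On the other edge, $\alpha=\pi/4-\gamma$, we integrate Eq.~(\ref{Green})
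along $\ell'=\ell+i\eta$, $0<\eta\leq\gamma$. Here
$\xi=i(s/N)\eta\,(1+O(M^{-1/N}))$, so $|\arg(e^{-2\ell'}\xi)|\leq3\gamma$. As
$\eta\to0$, the kernel $yG(e^{-2\ell'}\xi,y)$ is an approximate identity at
$y=0$. Since $w/y$ is continuous, $J(\zeta,\ell')\to f(\ell)$. It follows
that
\[
|f-J(\zeta,\sigma+i\pi/4)|\leq Ce^{C_0M^2}\int_0^\gamma M\eta^{-3/2}
\exp\Big(-\frac{NM^2}{8s\eta}\Big)d\eta\leq Ce^{-M^2},
\]
once $\gamma$ is fixed so that $N/(16s\gamma)\geq C_0+1$. This is possible
because $C_0$ does not depend on $\gamma$. Thus $|f-f_-|\leq C\exp(-c_0M^2)$
on this edge, for some $c_0>0$.

Put $Y=e^{2\ell+2i\gamma}$ and $X=Y-Y_0^2/Y$, with $Y_0>0$ large. This maps
the part $|Y|>Y_0$ of the half-strip conformally onto $\Re X>0$, and
$|X|\sim M^2$ at infinity. The function $e^{-ic_0X/2}(f-f_-)$ is of
exponential type in this half-plane, is continuous up to the boundary, and
decays exponentially along both halves of the imaginary axis. By Carlson's
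theorem \cite{Titchmarsh} such a function vanishes identically, which proves
the claim.

All our estimates are symmetric under $\alpha\to-\alpha$. The line
$\alpha'=-\pi/4$ therefore gives a function $f_+$, holomorphic for
$\Im\zeta>-\pi/4$, which also agrees with $f$ near $\alpha=0$. Together $f_-$
and $f_+$ define an entire function of $\zeta$. The points near $\alpha=0$
lie in the strip $|\Im\tau|<\rho$, throughout which $f$ and $\zeta$ are
holomorphic functions of $\tau$. By the identity theorem this entire function
represents $f$ in the whole strip. In particular $f=f_-$ at large positive
real times.

For such a time put $\sigma=Nt$, so that $\zeta=-i\sigma+O(1)$. By
Eq.~(\ref{tail}), $f=J(\zeta,\sigma+i\pi/4)+o(1)$ as $t\to\infty$. Let
$\ell'=\sigma+i\alpha'$ with $\pi/4\leq\alpha'\leq3\pi/10$. Then
$\xi=(s/N)(1+i)\sigma+O(1)$ and $2\alpha'-\pi/4\leq7\pi/20$, so that
$\Re(e^{2i\alpha'}/\xi)\geq c/\sigma$. By Eqs.~(\ref{flux}) and
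(\ref{Green}), the variation of $J$ on this segment is at most
$\exp(Ce^{(2-\kappa)\sigma}-ce^{2\sigma}/\sigma)$, which tends to zero. At
the end $\alpha'=3\pi/10$ the norm of $w$ is bounded, and the Schwarz
inequality gives
\[
|J|^2\leq C\int_0^\infty\frac{x^2}{\sigma^3}\,e^{-cx^2/\sigma}dx
=O(\sigma^{-3/2}).
\]
Hence $f\to0$ as $t\to+\infty$. But $|f|$ is periodic on the real axis, so
$f=0$. Thus $u$ and $u_y$ both vanish on $y=0$. Eq.~(\ref{u}) has analytic
coefficients and the lines $y=\mathrm{const}$ are noncharacteristic, so
Holmgren's uniqueness theorem, with periodicity in $\tau$, gives $u=0$. This
proves (C). By (B) and (C) the holomorphic eigenvector in (A) cannot exist,
and the theorem follows.

The theorem has two physical consequences. The first concerns the evolution
at any parameter without Floquet states. By Howland's theorem the quasienergy
spectrum is then purely singular continuous. Apply Wiener's theorem to the
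one-period propagator at each phase of the driving, and integrate over the
phase (compare \cite{Enss}). For every initial state, the probability of each
instantaneous level then tends to zero in time average. Since the levels tend
to infinity uniformly in time, the mean energy satisfies
\[
\lim_{T\to\infty}\frac1T\int_0^T\langle H(t)\rangle\,dt=\infty .
\]
The second concerns expansions. For the sinusoidal wall at any frequency,
suppose that series $\sum_p\delta^p\varphi^{(p)}$, with
$\varphi^{(0)}\neq0$, and $\sum_p\delta^p\lambda^{(p)}$ solve
$K\varphi=\lambda\varphi$ order by order. If the first had a positive radius
of convergence in $\mathcal K$, one component of the equation would show that
the second has too. The sums would give a Floquet state for every small
$\delta>0$, contrary to part (b). So the Rayleigh--Schr\"odinger series of a
Floquet state, whenever it exists, has zero radius of convergence. Likewise,
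by part (a), no adiabatic expansion can be summed to a Floquet state
throughout an interval $0<\omega<\omega_0$, by any method of summation.

In conclusion, the failure of perturbation theory anticipated in
\cite{Abal,Hone} does occur for the Floquet states of the sinusoidal Fermi
accelerator, and no choice of frequency avoids it. The underlying instability
is a quantum one. For an analytic periodic wall, invariant curves keep the
energy of every classical orbit bounded \cite{Classical}, whereas at the
parameters found here every quantum state has unbounded energy. In this
model, which \cite{Abal} relates to one body dissipation in nuclei, quantum
suppression of the absorption therefore cannot hold for all times on any
interval of amplitudes or frequencies. Our parameter sets are large in the
sense of Baire. The proof gives neither their Lebesgue measure nor a rate of
growth of the energy, and it leaves truncated expansions free to be accurate
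over long finite times.

\end{document}
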